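# The sharp threshold for rainbow Hamilton cycles in uniformly coloured perturbed digraphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $D_0$ be an $n$-vertex digraph with minimum semidegree at least $d$, and colour the edges of $D_0\cup\mathbf D(n,p)$ uniformly with exactly $n$ colours. We prove that if $pn\ge(1+\varepsilon)\log\frac n{d+1}+C_\varepsilon$, then with high probability there is a rainbow Hamilton cycle with any prescribed orientation. This holds for every $d\ge0$, and the leading constant $1$ is optimal. For linear $d$, the same bound gives rainbow cycles of all lengths and orientations simultaneously. For undirected graphs we show that the optimal leading constant is $2$.

## 1. Introduction

A graph or digraph on $n$ vertices is *uniformly coloured* if its edges receive independent uniform colours from a palette of exactly $n$ colours. A subgraph is *rainbow* if its edges have distinct colours. We write $\mathbf G(n,p)$ and $\mathbf D(n,p)$ for the binomial random graph and digraph. Logarithms are natural, and "whp" means with probability $1-o(1)$ as $n\to\infty$.

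### Previous results

The perturbed model is due to Bohman, Frieze and Martin [7]. Improving on [3, 1], Katsamaktsis, Letzter and Sgueglia [15] proved the following. For fixed $\delta>0$ there is $C(\delta)$ such that, if $D_0$ has minimum semidegree at least $\delta n$, then the uniformly coloured $D_0\cup\mathbf D(n,C(\delta)/n)$ whp has a rainbow directed Hamilton cycle. They deduced the undirected analogue.

Krueger and Staudinger [16] strengthened the conclusion to rainbow copies of all oriented cycles of all lengths simultaneously, extending the uncoloured theorem of [4]. Both [15] and [16] require $\delta$ to be fixed, and neither determines the growth of $C(\delta)$. The first uses the regularity lemma, and the proof in the second needs $C(\delta)$ to be at least polynomial in $1/\delta$.

Without colours and orientations, the dependence on $\delta$ is known. Ma and Yan [18], improving on [13], showed that $pn\ge(1+\varepsilon)\log(1/\delta)$ suffices for Hamiltonicity when $\delta=o(1)$, and that the constant is optimal.

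In $\mathbf G(n,p)$ alone, the sharp threshold for a rainbow Hamilton cycle is known when there are $(1+o(1))n$ colours [12, 10]. With exactly $n$ colours, the best bound I know of is $pn\ge C\log n$ for a large constant $C$, due to Bal and Frieze [5] and Ferber [9].

### New results

Throughout, $d=d(n)$ is an integer with $0\le d\le n-1$, and
$$\delta=\frac{d+1}{n},\qquad L=\log\frac1\delta .$$

**Theorem 1.** *For every $\varepsilon>0$ there is $C_\varepsilon$ such that the following holds. Let $D_0$ be an $n$-vertex digraph with minimum semidegree at least $d$, let*
$$pn\ge(1+\varepsilon)L+C_\varepsilon,$$
*and let $D=D_0\cup\mathbf D(n,p)$ be uniformly coloured.*

*(a) For any given orientation $F$ of the $n$-cycle, whp $D$ contains a rainbow copy of $F$.*

*(b) If $d=\Omega(n)$, then whp $D$ contains rainbow copies of all oriented cycles of all lengths $2,\dots,n$ simultaneously.*

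**Theorem 2.** *For every $\varepsilon>0$ there is $C'_\varepsilon$ such that the following holds. If $G_0$ is an $n$-vertex graph with minimum degree at least $d$ and $pn\ge(2+\varepsilon)L+C'_\varepsilon$, then the uniformly coloured $G_0\cup\mathbf G(n,p)$ whp has a rainbow Hamilton cycle.*

Both leading constants are optimal.

**Proposition 3.** *Fix $0<\varepsilon<1$ and suppose $\delta^\varepsilon\le1/4$. Let $G_0=K_{d,n-d}$, and let $D_0$ contain both orientations of each edge of $G_0$. If $pn\le(1-\varepsilon)L$, then whp the uniformly coloured $D_0\cup\mathbf D(n,p)$ has no rainbow Hamilton cycle of any orientation. If $pn\le2(1-\varepsilon)L$, then whp the uniformly coloured $G_0\cup\mathbf G(n,p)$ has no rainbow Hamilton cycle.*

*Proof.* In either case, the expected number of colours absent from the random graph or digraph is at least $(1-o(1))n\delta^{1-\varepsilon}$. This tends to infinity and is at least $(4-o(1))(d+1)$. The events that individual colours are absent are pairwise negatively correlated. By Chebyshev's inequality, whp more than $2d$ colours are absent. A rainbow Hamilton cycle uses every colour, but it has at most $2d$ edges in $G_0$ or $D_0$. ∎

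Thus the optimal constant in the directed theorems of [15] and [16] is
$$C(\delta)=(1+o(1))\log(1/\delta)\qquad(\delta\to0),$$
and the theorem of [15] extends to all sublinear degrees.

Taking $d=0$ shows that, with exactly $n$ colours, the sharp threshold for a rainbow Hamilton cycle is $\log n/n$ in $\mathbf D(n,p)$ and $2\log n/n$ in $\mathbf G(n,p)$. The latter is the first-order form, for $n$ colours, of a hitting-time question of Frieze and Loh [12, Question 5.1]. We do not prove the hitting-time statement, nor part (b) for general $d=o(n)$.

### Method

We split the random edges into three rounds.

1. The first round has constant average degree. For a typical small random set $R$ of vertices and colours, it contains a rainbow path missing exactly $R$ and a much smaller set $B$. By pigeonhole, one fixed $B$ works for a fairly dense family of sets $R$.
2. The second round contains almost all the random edges. We use it to cover $B$ greedily by short paths, conditioning $R$ to contain everything else that these paths use. Whenever some set becomes too likely to lie in $R$, we cover that set too. A density increment shows that this stops quickly. Each vertex or colour needs only boundedly many random edges, which gives the sharp constant. The few that lack them use $D_0$.
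3. The remainder now has a very spread distribution, so a spread lemma covers it with a negligible share of the random edges.

When $d$ is large, a few edges remain missing, and Section 4 repairs them.

Passing to a maximal dense link to obtain spreadness is an idea from [2, 17]. The vertex exchanges in Section 4 are in the spirit of [8, 4, 16]. Other borrowed ideas are credited below. Beyond standard probabilistic inequalities, everything we use is proved here.

## 2. Tools

Let $V$ be the vertex set and $\mathcal C$ the palette. Members of the disjoint union $\Omega=V\cup\mathcal C$ are *elements*. An *arc* is a triple $(u,v,c)$ with $u\ne v$, representing the edge $uv$ in colour $c$. Its elements have the *roles* tail, head and colour. We regard coloured digraphs as sets of arcs. Let $\mathbf H(t)$ contain each arc independently with probability $t/n^2$.

We assume that $n$ is large. All $o(1)$ terms are uniform in the given digraphs and other data. We often use $m(m-1)\cdots(m-j+1)\ge(m/e)^j$ for $j\le m$.

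The first lemma is McDiarmid's coupling [19].

**Lemma 4.** *Partition a finite set into classes, and let $\mathcal F$ be a family of subsets, each meeting every class at most once. Let $X,Y$ be random subsets, each having independent intersections with the different classes. Suppose $\mathbb P(X\cap S\ne\emptyset)\ge\mathbb P(Y\cap S\ne\emptyset)$ whenever $S$ lies in one class. Then $X$ is at least as likely as $Y$ to contain a member of $\mathcal F$.*

*Proof.* Replace $Y$ by $X$ one class at a time. Given the outcomes in the other classes, the containment event is either certain or is the event of meeting some fixed subset $S$ of the current class. ∎

Next is a form of the spread lemma [2, 11], proved by the planting argument of Mossel, Niles-Weed, Sun and Zadik [20]. The general weight $w$ will let us exploit the number of components of a subgraph, as in [14].

**Lemma 5.** *Let $T$ be a random subset of a finite set $E$, with family of possible values $\mathcal T$. Suppose $\mathbb P(A\subseteq T)\le w(A)$ for all $A$. Let $q\in(0,1)$ and $\theta>0$ satisfy*
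$$\sum_{A\subseteq S}w(A)(e/q)^{|A|}\le e^{\theta|S|}$$
*for every subset $S$ of a member of $\mathcal T$. If $W$ contains each member of $E$ independently with probability at least $kq$, where $k\in\mathbb N$, then*
$$\mathbb E\min_{S\in\mathcal T}|S\setminus W|\le\theta^k\,\mathbb E|T|.$$

*Proof.* Let $\mu$ be the law of $T$. Let $W_1$ be an independent $q$-random set, and put $Z=T\cup W_1$. Then
$$\mathbb P(Z=S)=\Lambda(S)\,\mathbb P(W_1=S),\qquad\text{where }\Lambda(S)=\sum_{U\subseteq S}\mu(U)q^{-|U|}.$$
Hence $\mathbb E[1/\Lambda(Z)]\le1$, and so $\mathbb E\log\Lambda(Z)\ge0$.

Given $T$ and $W_1$, choose $T'=U\subseteq Z$ with probability $\mu(U)q^{-|U|}/\Lambda(Z)$. Apply Jensen's inequality first to $T'$ and then to $W_1$:
$$\begin{aligned}
\mathbb E|T\cap T'|&\le\mathbb E\log\sum_{U\subseteq Z}\mu(U)q^{-|U|}e^{|U\cap T|}-\mathbb E\log\Lambda(Z)\\
&\le\mathbb E\log\sum_U\mu(U)(e/q)^{|U\cap T|}\le\theta\,\mathbb E|T|.
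\end{aligned}$$
The last step groups the sets $U$ by $A=U\cap T$.

Put $T_1=T\cap T'$. Then $T_1\cup W_1$ contains $T'\in\mathcal T$. Since $T_1\subseteq T$ and $T$ is independent of $W_1$, the law of $T_1$ given $W_1$ satisfies the same hypotheses. Repeat with independent $q$-random sets $W_2,\dots,W_k$. We obtain $T_k$ with $\mathbb E|T_k|\le\theta^k\mathbb E|T|$ such that $T_k\cup W_1\cup\dots\cup W_k$ contains a member of $\mathcal T$. Finally, couple $W$ to contain $\bigcup W_i$. ∎

A set of arcs is *$k$-joined* if it meets $X\times Y\times Z$ for all disjoint $k$-sets $X,Y\subseteq V$ and all $k$-sets $Z\subseteq\mathcal C$. Part (ii) below is the usual depth-first search argument [6, 10].

**Lemma 6.** *(i) For fixed $\eta>0$ and $t=3\eta^{-3}$, both $\mathbf H(t)$ and the uniformly coloured $\mathbf D(n,t/n)$ are whp $\lceil\eta n\rceil$-joined.*

*(ii) A $k$-joined set of arcs contains a rainbow copy of every oriented $\ell$-vertex path within any given $\ell+3k$ vertices and $\ell+3k$ colours.*

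*Proof.* (i) Each of at most $8^n$ triples $(X,Y,Z)$ fails with probability at most $e^{-3n}$.

(ii) Work within the given vertices and colours, and maintain a copy of an initial segment of the path. If it is empty, start at an unvisited vertex. Otherwise try to extend it, in the required direction, to an unvisited vertex using a colour never used before. If this is impossible, discard its last vertex permanently.

Suppose $2k$ vertices are discarded before the path is complete. At that moment at least $k$ vertices are unvisited and at least $k$ colours are unused. Some $k$ of the discarded vertices failed in the same direction. This contradicts $k$-joinedness. ∎

A set of arcs is *$d$-rich* if, for every element $a$ and each role it can take, the set has at least $d/100$ arcs that contain $a$ in that role and are otherwise pairwise disjoint. For a digraph $J$ on $V$, let $\mathbf Q(J)$ contain each arc $(u,v,c)$ with $uv\in J$ independently with probability $1/(4n)$.

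**Lemma 7.** *If $d\ge\log^2n$ and $J$ has minimum semidegree at least $0.9d$, then whp $\mathbf Q(J)$ is $d$-rich.*

*Proof.* Select arcs greedily, at most one per trial. If $a$ is a tail, make one trial for each colour $z$, exposing the arcs $(a,y,z)$ with $y\in N_J^+(a)$ not yet used. Heads are symmetric. If $a$ is a colour, go through the vertices $z$, skipping used ones, and expose the arcs $(z,y,a)$ with $y\in N^+_J(z)$ not yet used.

Until $d/100$ arcs are selected, every trial exposes at least $d/2$ new arcs, so it succeeds with probability at least $d/(10n)$. At least $n/2$ trials are available. By Chernoff's bound the failure probability is $e^{-\Omega(d)}$, and a union bound finishes the proof. ∎

We will use Lemma 4 in the following way. Let $t=O(\log n)$, and let $S$ be a set of arcs on one ordered pair $uv$. The uniformly coloured $D_0\cup\mathbf D(n,t/n)$ meets $S$ with probability $|S|/n$ if $uv\in D_0$, and $t|S|/n^2$ otherwise. By a union bound, $\mathbf Q(D_0)\cup\mathbf H(t)$ meets $S$ with no greater probability. Therefore:

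$(\ast)$ *Lemma 4 applies, with one class for each ordered pair, to the uniformly coloured $X=D_0\cup\mathbf D(n,t/n)$ and to $Y=\mathbf Q(D_0)\cup\mathbf H(t)$. It also applies to their restrictions to any fixed set of pairs.*

## 3. The main embedding result

Suppose we are given:

- an oriented $n$-cycle $F$ with at least $n/100$ vertex-disjoint *windows*, which are labelled copies of a single oriented path $\tau$ with consecutive vertices $1,\dots,5$;
- $h\le d/1000$ disjoint ordered triples of vertices, called *prescribed*, and $2h$ colours, called *reserved*;
- a set $Q$ of arcs, which is $d$-rich if $d\ge\log^2n$.

A *layout* consists of two bijections. The first maps $V(F)$ to $V$ so that each prescribed triple is the image of positions $(2,3,4)$ of a window. The second assigns the unreserved colours to the $n-2h$ edges of $F$ not inside these triples. A layout thus determines $n-2h$ arcs. When $h=0$, it is simply a rainbow copy of $F$.

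**Proposition 8.** *For every $\varepsilon\in(0,1)$ there is $\delta_0>0$ such that the following holds for $\delta\le\delta_0$. Put $b=0$ if $\delta\le n^{-1/100}$, and $b=\delta^{30}n$ otherwise. Whp there is a layout with at most $b$ arcs outside $Q\cup\mathbf H((1+\varepsilon)L)$, none of which meets a prescribed triple.*

*Proof.* Let $C_0\ge1$ be the absolute constant in (6) below. Set
$$\gamma=\varepsilon/20,\qquad\rho=\exp(-3200eC_0/\varepsilon),\qquad K=\lceil1/\rho\rceil.$$
Choose $\eta>0$ sufficiently small in terms of these constants, and put $\xi=\sqrt\eta$. Then choose $\delta_0$ sufficiently small. We may assume that $\mathbf H((1+\varepsilon)L)$ contains independent sets $H_i=\mathbf H(t_i)$, where
$$t_1=3\eta^{-3},\qquad t_2=(1+\varepsilon/2)L,\qquad t_3=\varepsilon L/4.$$

Let $\Omega_0$ be $\Omega$ without the $5h$ prescribed vertices and reserved colours. Let $\pi$ be an independent uniformly random permutation of $\Omega$ that preserves $V$ and $\mathcal C$ and fixes every element outside $\Omega_0$. The law of $\mathbf H(t)$ and the family of layouts are invariant under such permutations. It therefore suffices to prove the proposition with $\pi(Q)$ in place of $Q$.

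### Step 1. Many long paths with the same leftover

Put $r=\lceil(\rho+5\eta)n\rceil$. By averaging, $F$ has an interval $I$ of $r$ consecutive vertices whose interior contains at least $r/200$ windows. Fix an outcome of $H_1$ that is $\lceil\eta n\rceil$-joined, as holds whp.

Let $R$ contain each element of $\Omega_0$ independently with probability $\rho$. Call $R$ *typical* if its numbers of vertices and of colours are both within $\eta n$ of $\rho n$. This holds whp.

For each typical $R$, use Lemma 6 to fix a rainbow copy $P_R$ of the path $F-I$ in $H_1$, with all its elements in $\Omega_0\setminus R$. Let $B_R$ consist of the elements of $\Omega_0\setminus R$ not used by $P_R$. Then $|B_R|\le13\eta n$.

The number of possibilities for $B_R$ together with the ordered ends of $P_R$ is at most
$$n^2\sum_{j\le13\eta n}\binom{2n}j\le2^{\xi n-1}.$$
So there are a set $B$, vertices $s,s'$, and a family $\mathcal R$ of typical sets with $\mathbb P(R\in\mathcal R)\ge2^{-\xi n}$, such that for every $R\in\mathcal R$ the path $P_R$ has ends $s,s'$ and uses exactly the elements of $\Omega_0\setminus(R\cup B)$. Every member of $\mathcal R$ is disjoint from $B\cup\{s,s'\}$.

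For $X\subseteq\Omega_0$ define
$$\alpha(X)=\mathbb P(R\in\mathcal R\mid X\subseteq R).$$
When $\alpha(X)>0$, let $\nu_X$ be the law of $R$ conditioned on $X\subseteq R$ and $R\in\mathcal R$. For $Y\subseteq\Omega_0\setminus X$,
$$\nu_X(Y\subseteq R)=\rho^{|Y|}\,\frac{\alpha(X\cup Y)}{\alpha(X)}.\tag{1}$$

We claim that
$$\alpha(X)\ge e^{-9\xi n}\ \Longrightarrow\ \bigl|\{y\in\Omega_0\setminus X:\alpha(X\cup\{y\})<\alpha(X)/2\}\bigr|\le72K\xi n.\tag{2}$$
Indeed, call this set $Y$. By (1), $\mathbb E_{\nu_X}|R\cap Y|\le\rho|Y|/2$. Jensen's inequality gives
$$e^{-\rho|Y|/2}\le\mathbb E_{\nu_X}e^{-|R\cap Y|}\le\frac{(1-\rho+\rho/e)^{|Y|}}{\alpha(X)}\le e^{9\xi n-5\rho|Y|/8},$$
and (2) follows.

### Step 2. A covering procedure

We maintain a set $X\subseteq\Omega_0$, initially empty, and a growing set of *marked* elements. Initially we mark the elements of $(\Omega\setminus\Omega_0)\cup B\cup\{s,s'\}$.

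Let $a$ be a marked element with a specified role. An arc is *admissible* if it contains $a$ in that role, its other two elements $y,z$ are unmarked, and
$$\alpha(X\cup\{y,z\})\ge\alpha(X)/4.$$
A *search at $a$* returns an admissible arc of $H_2\cup\pi(Q)$ and marks $y,z$. Step 3 explains how searches are performed; a search may abort the procedure. To *accept* the arc is to add $y,z$ to $X$.

An *extension* from a vertex $a$ in a given direction consists of $K$ searches at $a$, after which we accept one of the $K$ arcs, chosen uniformly at random.

The procedure works through a list of tasks of four kinds. The first three build a copy of $\tau$, which we call a *piece*.

- **A vertex $a$.** Put $a$ in position $3$, and obtain positions $2,1,4,5$ by four extensions.
- **A colour $a$.** Make one search at $a$ and accept the arc. Use it as the edge between positions $2$ and $3$, and obtain positions $1,4,5$ by three extensions.
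- **A prescribed triple.** Put it in positions $2,3,4$, and obtain positions $1,5$ by two extensions.
- **The ends.** Extend once from $s$ and once from $s'$, in the directions required by $F$.

The initial list consists of the elements of $B$, the prescribed triples, and the task for the ends. It has at most $\xi n$ tasks.

Whenever all tasks are finished, look for a nonempty $Y\subseteq\Omega_0\setminus X$ with
$$\alpha(X\cup Y)\ge2^{9|Y|}\alpha(X).$$
If there is one, add its elements to $X$, mark them, and make each a new task. We call these elements *forced*. If there is no such $Y$, stop. All unspecified choices follow fixed rules.

Suppose $f$ elements have been forced so far. Each task accepts at most four arcs, so at all times
$$1\ge\alpha(X)\ge2^{-\xi n+9f-8(\xi n+f)}=2^{f-9\xi n}.\tag{3}$$
Thus $f\le9\xi n$, and the procedure ends after at most $10\xi n$ tasks. Each task makes at most $4K$ searches, so at most $90K\xi n$ elements are ever marked.

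By (3), we may apply (2) twice, choosing first $y$ and then $z$. Hence the number of admissible arcs in every search is at least
$$(n-200K\xi n)^2\ge(1-\gamma)n^2.\tag{4}$$

Since $\alpha(X)>0$, the set $X$ avoids $B\cup\{s,s'\}$. Accepted elements were unmarked when found, and forced elements were outside $X$ when forced. So no element is used twice, and at most $2K$ searches are made at any one element. If the procedure stops without aborting, the pieces and the two end extensions use exactly the elements of $B\cup X$, together with $s,s'$ and the prescribed vertices.

### Step 3. Performing the searches

A search first tests the previously untested admissible arcs for membership in $H_2$, one at a time, and returns the first that is present. If there is none, it makes a *call to $Q$*. When $d<\log^2n$, such a call aborts the procedure.

When $d\ge\log^2 n$, a call repeats the following *attempt* until it obtains an admissible arc. Reveal $a'=\pi^{-1}(a)$. Choose an arc of $Q$ containing $a'$ in the required role, such that the images of its other two elements are unrevealed. Reveal these images, obtaining an arc of $\pi(Q)$. We allow $\lfloor d/1000\rfloor$ attempts in the whole procedure, and abort if more are needed.

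At most $5h+3d/1000<d/100$ values of $\pi$ are ever known, so richness always supplies an arc for the attempt. Given the history, the two new images are uniform among the unrevealed elements of the appropriate kinds. By (4), each attempt succeeds with conditional probability at least $1-\gamma-d/(50n)\ge1/2$.

**Claim.** *The procedure aborts with probability $o(1)$.*

Give each element $a$ an independent sequence of independent Bernoulli$(t_2/n^2)$ bits, and answer the tests made in searches at $a$ by successive bits of this sequence. No arc is tested twice, so this generates $H_2$ correctly. Call $a$ *weak* if its first $\lceil(1-\gamma)n^2\rceil$ bits contain fewer than $2K$ ones. These events are independent, and for small $\delta_0$ each has probability at most
$$2K(1+t_2)^{2K}e^{-(1-\gamma-o(1))t_2}\le\delta^{1+\varepsilon/4}.$$

Suppose a search at $a$ calls $Q$. Then every currently admissible arc has been tested. Each was tested in a search at $a$, since its other two elements are still unmarked. Each of the fewer than $2K$ earlier searches at $a$ consumed at most one bit equal to one. By (4), $a$ is weak.

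The expected number of weak elements is at most $2(d+1)\delta^{\varepsilon/4}$. If $d<\log^2n$, this is $o(1)$, so whp there are no calls. Otherwise, by Chernoff's bound, whp at most $d/(10^4K)$ elements are weak, so there are at most $d/5000$ calls. The probability that $\lfloor d/1000\rfloor$ attempts yield at most $d/5000$ successes is $o(1)$. This proves the claim.

By Markov's inequality, whp $(H_2,\pi)$ is such that the conditional probability of aborting is at most $1/2$. **Fix such $H_2$ and $\pi$.** The only randomness left in the procedure is the choice of one arc out of $K$ in each extension.

### Step 4. A spread distribution on completions

Run the procedure conditioned on not aborting, and then sample $R$ from $\nu_X$. Call the elements of $R\setminus X$ *free*. The *tips* are the end vertices of the pieces and the two new neighbours of $s,s'$.

Construct a random layout as follows. Map $F-I$ to $P_R$, and map the ends of $I$ to the new neighbours of $s,s'$. Call this extended path the *long path*. Place the pieces, by a uniformly random injection, in the windows in the interior of $I$. This is possible since $10\xi n\le r/200$. Place the free vertices uniformly in the remaining positions, and the free colours uniformly on the remaining edges.

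The numbers match because the free elements are exactly those of $\Omega_0$ not yet used. There are at least $r/2$ free vertices and at least $r/2$ free colours.

Let $T$ be the set of arcs that receive free colours. It is a rainbow linear forest, and each of its vertices is a tip or is free. In particular it avoids the prescribed triples. All other arcs of the layout lie in $H_1\cup H_2\cup\pi(Q)$.

First we show that, for $U\subseteq V$ and $Z\subseteq\mathcal C$,
$$\mathbb P(\text{every element of }U\cup Z\text{ is a tip or is free})\le2(513\rho)^{|U|+|Z|}.\tag{5}$$

Fix $U'\subseteq U$ and consider the unconditioned procedure. For each completed extension with a candidate vertex in $U'$, record a factor $K$ if the first such candidate is chosen, and a factor $0$ otherwise. The running product is a nonnegative martingale of mean $1$. A vertex is a candidate at most once, because it is marked when found. So if all vertices of $U'$ become tips, the product equals $K^{|U'|}$. After conditioning on not aborting, this event therefore has probability at most $2K^{-|U'|}\le2\rho^{|U'|}$.

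Given the whole run, (1) and the stopping rule show that any set $Y$ consists of free elements with probability at most $(512\rho)^{|Y|}$. Summing over $U'$ proves (5).

Now let $A$ be a nonempty subset of a possible value of $T$, with $m$ arcs and $\kappa=\kappa(A)$ components. It has $m+\kappa$ vertices and $m$ colours. Condition on the run and on $R$, and suppose that $A\subseteq T$ is still possible. We bound its probability under the random placement.

Call the free vertices, the pieces and the long path *objects*. After contracting each object, $T$ becomes a cycle with at least $r/2$ edges. So $A$ becomes a forest on the objects, unless it is the whole cycle, in which case we ignore one of its arcs. Let $m'\in\{m-1,m\}$ be the number of remaining arcs. Let $j\le m'$ be the number of nontrivial components of this forest that do not contain the long path.

Apart from the long path, whose position is fixed, these arcs involve $m'+j$ objects. There are at most $r^j2^{m'}$ ways to position them consistently with $A$: choose a position for one root in each of the $j$ components, and then put every other object on one side of its parent. Each such positioning has probability at most $(200e/r)^{m'+j}$, as one sees by placing first all the pieces and then the free vertices.

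If $m'=m-1$, then $m\ge r/2$ and so $r\le2^m$. In either case, the uncoloured edges of $A$ appear with probability at most $(C_1/r)^m$, where $C_1=4(200e)^2$. They then receive the required colours with probability at most $(2e/r)^m$. Combining this with (5), and using $r\ge\rho n$ and $\kappa\le m$, we get
$$\mathbb P(A\subseteq T)\le2(513\rho)^{2m+\kappa}\Bigl(\frac{2eC_1}{r^2}\Bigr)^m\le\Bigl(\frac{C_0}{n^2}\Bigr)^{|A|}\rho^{\kappa(A)}=:w(A)\tag{6}$$
for an absolute constant $C_0$. Put $w(\emptyset)=1$, and $w(A)=0$ if $A$ is never contained in $T$.

### Step 5. The last round

Let $q=2eC_0/n^2$. A linear forest $S$ with $|S|$ arcs has at most $|S|$ subpaths of each positive length. Hence
$$\sum_{A\subseteq S}w(A)(e/q)^{|A|}\le\sum_{A\subseteq S}2^{-|A|}\rho^{\kappa(A)}\le\prod_P\bigl(1+\rho2^{-|P|}\bigr)\le e^{\rho|S|},$$
where $P$ ranges over the arc sets of the nontrivial subpaths of $S$.

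Let $M$ be the minimum of $|S\setminus H_3|$ over the possible values $S$ of $T$. Apply Lemma 5 with $\theta=\rho$ and
$$k=\lfloor t_3/(2eC_0)\rfloor\ge\varepsilon L/(16eC_0).$$
By the choice of $\rho$,
$$\mathbb EM\le\rho^kn\le\delta^{200}n.$$

If $\delta\le n^{-1/100}$, then whp $M=0$. Otherwise, note that changing one arc of $H_3$ changes $M$ by at most one. The Efron–Stein inequality gives $\operatorname{Var}M\le t_3n=O(n\log n)$. Thus whp $M\le\delta^{200}n+n^{2/3}\le\delta^{30}n$. A layout attaining $M$ proves the proposition. ∎

## 4. Repairing the missing edges

An *oriented graph* is a digraph without cycles of length two.

**Proposition 9.** *For every $\varepsilon\in(0,1)$ there is $\delta_0>0$ such that the following holds. Suppose $n^{-1/100}<\delta\le\delta_0$ and $pn\ge(1+2\varepsilon)L$, and let $D_0$ have minimum semidegree at least $d$. Let $F_0$ be an oriented linear forest with $n$ vertices and at most $b=\delta^{30}n$ components, counting isolated vertices. Then whp the uniformly coloured $D=D_0\cup\mathbf D(n,p)$ contains a rainbow copy of every oriented graph $F\supseteq F_0$ on $V(F_0)$ with maximum total degree at most $2$.*

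*Proof.* Implied constants are absolute, and $\delta_0$ is sufficiently small. Give every ordered pair of vertices an independent uniform colour in advance.

The forest $F_0$ contains at least $(n-4b)/5$ disjoint five-vertex paths. At least $n/100$ of them have the same orientation $\tau$, and these will be the windows. Call a triple $(x,u,y)$ of distinct vertices a *cherry* of a digraph if the digraph has edges joining $u$ to $x$ and to $y$, directed as on positions $(2,3,4)$ of $\tau$.

### Step 1. A colour absorber

Put $N_0=\lfloor d/3000\rfloor$ and $\beta=\delta^2/10$. Choosing greedily, we find at least $(nd^2/8)^{N_0}\ge(\beta n^3)^{N_0}$ sequences of $N_0$ disjoint cherries $(x_i,u_i,y_i)$ in $D_0$. There are at most $n^{3N_0}/N_0!$ choices for the sequence of pairs $(x_i,y_i)$ together with the unordered set of centres.

Call a bijection $i\mapsto u$ from the indices to the centres *valid* if every $(x_i,u,y_i)$ is a cherry of $D_0$. For some choice of pairs and centres, the family $\mathcal M$ of valid bijections satisfies
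$$|\mathcal M|\ge\beta^{N_0}N_0!\ge(\beta N_0/e)^{N_0}.$$

For a partial bijection $S$, let $\mathcal M(S)$ be the set of its extensions in $\mathcal M$. Put $\lambda=(e/\beta)^2/N_0$, and take a maximal $S$ with $|\mathcal M(S)|\ge\lambda^{|S|}|\mathcal M|$. Since $|\mathcal M(S)|\le N_0^{N_0-|S|}$, we have $|S|\le N_0/2$.

Discard the pairs and centres used by $S$. This leaves $N$ pairs and $N$ centres, where $N_0/2\le N\le N_0$. Call these $3N$ vertices the *absorber*. By maximality of $S$, a uniformly random valid bijection of the absorber contains any $j$ given assignments with probability at most $\lambda^j$.

A set $\Gamma$ of $2N$ colours is *absorbable* if the $2N$ edges of some valid bijection have exactly the colours in $\Gamma$. We claim that, for each fixed $\Gamma$,
$$\mathbb P(\Gamma\text{ is not absorbable})\le\exp(-\delta^8n).\tag{7}$$

Consider quadruples $(i,u,c,c')$, where $(x_i,u,y_i)$ is a cherry of $D_0$ in the absorber and $c,c'$ are colours for its two edges. A random valid bijection and an independent random ordering of $\Gamma$ give a random set of $N$ quadruples. It contains any $j$ given quadruples with probability at most $\lambda_1^j$, where
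$$\lambda_1=\lambda\Bigl(\frac e{2N}\Bigr)^2=O(\delta^{-7}n^{-3}).$$

Apply Lemma 5 with $w(A)=\lambda_1^{|A|}$, $q=e^2\lambda_1$ and $\theta=1/e$. It shows that an $n^{-2}$-random set of quadruples contains one of these $N$-sets, except with probability $N\exp(-\Omega(\delta^7n))$. The actual colouring selects one uniform quadruple for each $(i,u)$, and does so independently, because different pairs $(i,u)$ use different edges. Lemma 4, with classes indexed by $(i,u)$, now gives (7).

### Step 2. Switchers

Let $V'$ be the set of vertices outside the absorber. We may assume that $\mathbf D(n,p)\supseteq G'\cup G''$, where $G'$ is a random digraph on $V'$ with edge probability $3\cdot10^6/n$, and $G''=\mathbf D(n,(1+\varepsilon)L/n)$ is independent of it. Reveal $G'$ and its colours. Whp its maximum total degree is at most $\log n$, and it is $k$-joined within $V'$ for $k=\lceil n/100\rceil$.

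A *switcher* is a rainbow tree in $G'$ consisting of two disjoint cherries $(x,z,y)$ and $(x',z',y')$ and the edge $zz'$, called its *bridge*.

There are $N$ switchers with disjoint vertex sets and disjoint colour sets. To find the next one, take disjoint sets of unused vertices: two of size $3k$ for the centres, and four of size $k$ for the leaves. Take also five disjoint $k$-sets of unused colours, one for each edge. By joinedness, all but at most $2k$ vertices of each centre set have both required leaf edges. Joinedness then gives a bridge between two such centres.

Choose a sequence of $N$ such switchers uniformly at random. By symmetry, given that one exists, its vertices form a uniformly random sequence of $6N$ distinct members of $V'$. Fix a set $\Gamma_1$ of $N$ colours not appearing on the switchers, and let $\Gamma_0$ consist of $\Gamma_1$ and the $N$ bridge colours.

No colour inside the absorber has been revealed. At most $\exp(\delta^{19}n)$ sets differ from $\Gamma_0$ in at most $\delta^{20}n$ colours. By (7), whp:

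**(A)** *Every $2N$-set $\Gamma$ with $|\Gamma\mathbin{\triangle}\Gamma_0|\le\delta^{20}n$ is absorbable.*

A *request* is a sequence of six pairs $(v_j,\sigma_j)\in V\times\{+,-\}$. A switcher with labelled vertices $w_1,\dots,w_6$ *fits* the request if $w_j\in N^{\sigma_j}_{D_0}(v_j)$ for all $j$. It *serves* the request if, in addition, it contains no $v_j$ and these six edges of $D_0$ have distinct colours in $\Gamma_1$. We claim that whp:

**(B)** *Every request is served by at least $\delta^{14}n$ switchers for which these sets of six colours are pairwise disjoint.*

Reveal the random vertex sequence one vertex at a time. Each vertex lies in its required neighbourhood with conditional probability at least $(d-9N)/n\ge\delta/2$. By Chernoff's bound, whp each of the $(2n)^6$ requests is fitted by $\Omega(\delta^7n)$ switchers.

For a given request, discard the $O(\log n)$ switchers containing some $v_j$ or a $G'$-neighbour of some $v_j$. The relevant $D_0$-edges of the remaining fitting switchers are all distinct, and their colours are unrevealed. Expose these colours one switcher at a time. Keep a switcher if its six colours are distinct, lie in $\Gamma_1$, and avoid those of the switchers already kept.

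Until $\delta^{14}n$ switchers are kept, each is kept with conditional probability at least $(N/(2n))^6=\Omega(\delta^6)$. Since $\delta^{13}n\ge n^{0.87}$, Chernoff's bound and a union bound give (B).

### Step 3. An almost complete embedding

Condition on $G'$, its colours and the switchers. Extend $F_0$ arbitrarily to an oriented $n$-cycle. We apply Proposition 8 to this cycle with $h=3N$.

The prescribed triples are the $2N$ cherries of the switchers and the $N$ cherries of one valid bijection of the absorber. The $6N$ reserved colours are those on the switchers and those in $\Gamma_1$. Take $Q=\mathbf Q(D_0\setminus G')$, which is whp $d$-rich by Lemma 7.

The expected number of arcs of $\mathbf H((1+\varepsilon)L)$ lying on edges of $G'$ is $O(\log^2n)$. So whp deleting them loses at most $b$ further arcs of the layout, none meeting the absorber. Now apply $(\ast)$ on the pairs outside $G'$ to transfer the conclusion to $D_0\cup G''$. Adding the actual edges of the switchers' cherries, we obtain whp:

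**(C)** *There is a bijection $\varphi:V(F_0)\to V$ placing every prescribed triple in positions $(2,3,4)$ of a window, with the following property. Apart from the $2N$ absorber edges, and at most $2b$ edges not meeting the absorber, the edges of $F_0$ map to edges of $D$ with distinct colours outside $\Gamma_0$.*

Whp (A), (B) and (C) all hold. The rest of the proof is deterministic.

### Step 4. Repair

Let $F\supseteq F_0$ be as in the statement. It has at most $b$ additional edges. None meets the absorber, whose positions already have degree two in $F_0$. Call these additional edges and the at most $2b$ exceptions in (C) *bad*. Call all other non-absorber edges *good*.

We repair the at most $3b$ bad edges one at a time, keeping the good edges rainbow in $D$. Take a bad edge, currently mapped to $uu'$. Let $v$ and $v'$ be the images of the other $F$-neighbours of its tail and head, respectively. Use the request expressing the following conditions in $D_0$:

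- $(x,u,y)$ and $(x',u',y')$ are cherries;
- $z$ is joined to $v$ in the direction required at the position of $u$;
- $z'$ is joined to $v'$ in the direction required at the position of $u'$.

If $v$ or $v'$ does not exist, choose that part of the request arbitrarily.

Choose a switcher serving this request, such that none of its vertices has been moved and none of the six colours has been used in an earlier repair. Each repair moves four vertices and uses at most six colours of $\Gamma_1$. So at most $30b<\delta^{14}n$ of the switchers in (B) are excluded, and a choice exists.

Exchange the positions of $u$ and $z$, and those of $u'$ and $z'$. At most seven edges of $F$ change their image. The bad edge now maps to the bridge, whose colour has not been used. The others map to edges of $D_0$ with new, distinct colours in $\Gamma_1$. Declare all these edges good. The absorber has not moved, and the number of bad edges has decreased.

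At the end there are at most $n-2N$ good edges, and they use at most $21b$ colours of $\Gamma_0$. Hence there is a set $\Gamma$ of $2N$ colours not used on good edges, with
$$|\Gamma\mathbin{\triangle}\Gamma_0|\le42b\le\delta^{20}n.$$
By (A), we can permute the centres of the absorber so that its edges have exactly the colours in $\Gamma$. This changes no other edge and gives a rainbow copy of $F$. ∎

## 5. Proofs of the theorems

**Proof of Theorem 1.** Assume $\varepsilon<1$, and choose $\delta_0$ small enough for Propositions 8 and 9 with $\varepsilon/2$ in place of $\varepsilon$. Take $C_\varepsilon=2\log(2/\delta_0)$. If $\delta>\delta_0$, replace $d$ by $\lfloor\delta_0n\rfloor-1$. We may therefore assume that $\delta\le\delta_0$ and $pn\ge(1+\varepsilon)L$.

(a) Suppose first that $\delta\le n^{-1/100}$. Among $\lfloor n/5\rfloor$ disjoint five-vertex paths of $F$, at least $n/100$ have the same orientation. Apply Lemma 7 and Proposition 8 with $h=0$ and $Q=\mathbf Q(D_0)$, and then apply $(\ast)$. If instead $\delta>n^{-1/100}$, apply Proposition 9 with $F_0$ equal to $F$ minus one edge.

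(b) Suppose $\delta\ge\delta_1$ for a constant $\delta_1>0$, and put $\ell=\lceil2\delta_1^{-30}\rceil$. Given an oriented cycle of length between $3$ and $n$, add a disjoint directed path, possibly empty, to obtain an $n$-vertex oriented graph $F$.

Cover all but at most $2\ell$ vertices of $F$ by disjoint $\ell$-vertex paths. For each of the at most $2^\ell$ orientations, round the number of these paths down to a multiple of $\lfloor\delta_1^{30}n/(4\ell2^\ell)\rfloor$. Delete all edges outside the retained paths. The resulting spanning linear forest $F_0$ has at most
$$n/\ell+2\ell+\delta_1^{30}n/4\le\delta^{30}n$$
components.

The number of isomorphism types of $F_0$ that arise is bounded in terms of $\delta_1$. Whp the conclusion of Proposition 9 holds for all of them, which gives every oriented cycle of length at least three.

For length two, choose at least $dn/2$ edges of $D_0$ on distinct unordered pairs. Independently for each, its reverse lies in $\mathbf D(n,p)$ and has a different colour with probability $p(1-1/n)$. Whp this happens at least once. ∎

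**Proof of Theorem 2.** We use a random thinning, similar to that in [15]. By monotonicity, assume equality in the bound on $p$. Form $D_0$ by treating the edges of $G_0$ independently: give an edge each of its two orientations with probability $1/3$, and delete it otherwise.

Put $d'=\lceil d/4\rceil$ if $d\ge\log^2n$, and $d'=0$ otherwise. Whp $D_0$ has minimum semidegree at least $d'$, and
$$\log\frac n{d'+1}\le(1+o(1))L+\log4.$$
For large enough $C'_\varepsilon$, Theorem 1(a) with $\varepsilon/4$ shows that the uniformly coloured $Y=D_0\cup\mathbf D(n,p/2)$ whp has a rainbow directed Hamilton cycle.

Let $X$ be the set of arcs obtained from the uniformly coloured $G_0\cup\mathbf G(n,p)$ by taking both orientations of every edge, in that edge's colour. Use one class for each unordered pair. Both $X$ and $Y$ have independent intersections with these classes.

Let $S$ be a set of arcs in one class, involving $j$ distinct colours. If the pair is an edge of $G_0$, then
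$$\mathbb P(Y\cap S\ne\emptyset)\le2\Bigl(\frac13+\frac p2\Bigr)\frac jn\le\frac jn=\mathbb P(X\cap S\ne\emptyset).$$
Otherwise $\mathbb P(Y\cap S\ne\emptyset)\le pj/n=\mathbb P(X\cap S\ne\emptyset)$. Lemma 4 completes the proof. ∎
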